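\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\NL}{\mathcal N}
\newcommand{\Sol}{\mathcal S}
\newcommand{\bu}{\mathbf u}
\newcommand{\cro}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp well-posedness for KdV with variable coefficients]{The sharp Sobolev threshold for Korteweg-de Vries type equations with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53, 35A01, 35A02, 35R25}

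\begin{abstract}
We study KdV-type equations whose coefficients depend on time and space and need not decay at infinity. Molinet, Talhouk and Zaiter proved local well-posedness in $H^s(\R)$ for $s>1/2$. We prove it for all $s\ge -1/2$, with an analytic flow map. Uniqueness is unconditional for $s\ge0$, even in the presence of a degenerate dissipation. The index $-1/2$ is optimal: for instance, for the KdV equation over a non-flat periodic bottom, the flow map is discontinuous at the origin of $H^s(\R)$ for every $s<-1/2$. The proof combines a quadratic change of unknown with bilinear estimates obtained in physical space.
\end{abstract}
\maketitle

\section{Introduction and Main Results}
\subsection{Presentation of the problem}

This paper is concerned with the Cauchy problem
\begin{equation}\label{KdV1}
u_t+\alpha u_{xxx}+\beta u_{xx}+\gamma u_x+\delta u=\epsilon uu_x,\qquad u_{|t=0}=u_0,
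\end{equation}
on $[0,T]\times\R$, $0<T<\infty$. The unknown is real-valued, and the coefficients are bounded real functions of $(t,x)$ with $\alpha\ge\alpha_0>0$. Equations of this form describe long waves over an uneven bottom \cite{I}, in which case $\beta=0$ and $\alpha$ is a power of the depth. Under a condition on the anti-dissipative part of $\beta$, a change of unknown turns \eqref{KdV1} into
\begin{equation}\label{KdV2}
u_t+u_{xxx}-bu_{xx}+cu_x+du=euu_x+fu^2,\qquad u_{|t=0}=u_0,
\end{equation}
with $b\ge0$.

Smooth solutions were constructed for $\beta\le0$ by Craig, Kappeler and Strauss \cite{CKS}. The role of the primitive of $\beta/\alpha$ was clarified by Akhunov \cite{A} and by Ambrose and Wright \cite{AW}, and Israwi and Talhouk \cite{IT} obtained local well-posedness (LWP) in $H^s(\R)$ for $s>3/2$. Molinet, Talhouk and Zaiter \cite{MTZ} reached $s>1/2$ by the method of \cite{MV}, with unconditional uniqueness when $b\equiv0$. They announced an extension to $s\ge0$, together with a global result for monotone bottoms. As far as we know, $s>1/2$ is still the best range for which a proof of LWP is available. At lower regularity, Ifrim and Laurens \cite{IL} proved a priori bounds in $H^{-1}(\R)$ for smooth solutions, when the equation is a small and spatially decaying perturbation of KdV.

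The KdV equation itself can be solved by iteration for $s>-3/4$ \cite{KPV}. It is well-posed in $H^{-1}(\R)$ \cite{KV}, also around smooth periodic backgrounds \cite{L}, and ill-posed below \cite{M}. One might expect one of these two indices to be the threshold for \eqref{KdV1} and \eqref{KdV2}. We show that neither is: the threshold is $-1/2$, and it is attained.

The terms $bu_{xx}$ and $cu_x$ are not perturbative in Bourgain's spaces, and we do not use these spaces. Instead we measure a frequency localized function $z$ by the smallest density that dominates $|z|^2$ and is transported at about the group velocity. Two densities with different velocities satisfy a div-curl inequality. Its use for bilinear estimates comes from the interaction identities of Planchon and Vega \cite{PV}, and is developed in \cite{IfT} and \cite{TZ}. The dissipation only contributes an integrable source to the density, so its degeneracy is harmless. This gives LWP for $s>0$. For $-1/2\le s\le0$ we first remove the worst quadratic term by a variant of the Miura transform \cite{Mi}, used as a normal form in the spirit of \cite{BIT}.

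We close this introduction with the heuristic reason for the index $-1/2$. A wave packet of frequency $N$, length $N^2$ and amplitude $N^{-1/2}$ has $H^{-1/2}$-norm of order one. In unit time it travels a distance comparable to its length. The non-oscillating part of its square has height $N^{-1}$ and length $N^2$, hence $L^2$-norm of order one. In the KdV equation this slowly varying profile is made negligible by the derivative in the nonlinearity. The term $fu^2$ has no derivative, and it transfers the profile to bounded frequencies. In \eqref{KdV1} the same effect occurs because a variable $\alpha$ modulates the amplitude of the packet at unit scale.

\subsection{Main results}
We write $C_b^k$ for the space of functions of $x$ whose derivatives of order at most $k$ are continuous and bounded.

\begin{definition}
Let $s\ge-1/2$ and $u_0\in H^s(\R)$. A function $u\in L^\infty_TH^s\cap L^2_{loc}([0,T]\times\R)$ is a weak solution of \eqref{KdV2} if, for all $\varphi\in C_c^\infty(]-T,T[\times\R)$,
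\begin{equation}\label{weak}
\int_0^T\!\!\int_\R u\bigl[-\varphi_t-\varphi_{xxx}-(b\varphi)_{xx}-(c\varphi)_x+d\varphi\bigr]+u^2\bigl[\tfrac12(e\varphi)_x-f\varphi\bigr]=\cro{u_0,\varphi(0)}.
\end{equation}
Weak solutions of \eqref{KdV1} are defined likewise.
\end{definition}
A weak solution is weakly continuous in time and satisfies $u(0)=u_0$. Let $m\ge2$ be an integer.

\begin{hypothesis}\label{H1}
We have $b\ge0$, $c(\cdot,0)\in L^\infty(0,T)$ and
$$b,e\in L^\infty_TC_b^m,\qquad d,f\in L^\infty_TC_b^{m-1},\qquad c_x\in L^\infty_TC_b^{m-2}.$$
\end{hypothesis}
\begin{hypothesis}\label{H2}
We have $m\ge3$ and $e_t+ce_x\in L^\infty(]0,T[\times\R)$.
\end{hypothesis}
The coefficient $c$ may grow linearly. When it is bounded, the last condition just says that $e_t$ is bounded.

\begin{theorem}\label{th1}
Let $-\frac12\le s<m-1$. Assume Hypothesis \ref{H1} and, if $s\le\frac12$, Hypothesis \ref{H2}. For every $R>0$ there exist $T_0\in\,]0,T]$ and a Lipschitz, real analytic map $u_0\mapsto u$ from the ball $\{\|u_0\|_{H^s}<R\}$ into $C([0,T_0];H^s)$ such that $u$ is a weak solution of \eqref{KdV2}. Moreover:
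\begin{enumerate}
\item[1.] If $s\ge0$, $u$ is the only weak solution in $L^\infty(0,T_0;H^s)$.
\item[2.] If $s<0$, this map is the unique continuous extension of the solution map for $L^2$ data.
\item[3.] The time $T_0$ can be chosen to depend on $u_0$ only through $\|u_0\|_{H^{-1/2}}$ if Hypothesis \ref{H2} holds, and otherwise only through $\|u_0\|_{H^\sigma}$, for any fixed $\sigma\in\,]0,s]$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $s>1/2$ and $m=[s]+2$ these assumptions are weaker than those of \cite[Theorem 1.1]{MTZ}: no time regularity is required and $c$ may be unbounded. Point 1 also removes the auxiliary space used there for uniqueness when $b\not\equiv0$. For the KdV equation, point 1 is due to Zhou \cite{Z}. For $s<0$ we do not claim uniqueness among all weak solutions.
\end{remark}

\begin{theorem}\label{th2}
Let $-\frac12\le s<m-1$. Assume that $\alpha\ge\alpha_0>0$ and
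$$\alpha\in L^\infty_TC_b^{m+2},\qquad \beta,\epsilon\in L^\infty_TC_b^m,\qquad \alpha_t,\gamma,\delta\in L^\infty_TC_b^{m-1}.$$
Assume that $\beta=\beta_1+\beta_2$, where $\beta_2\le0$ and $\Psi(t,x)=\int_0^x(\beta_1/\alpha)(t,y)\,dy$ satisfies
$$\Psi\in L^\infty_TC_b^{m+2},\qquad \Psi_t\in L^\infty_TC_b^{m-1}.$$
If $s\le\frac12$, assume also that
\begin{equation}\label{H2bis}
m\ge3\quad\text{and}\quad\epsilon_t\in L^\infty(]0,T[\times\R).
\end{equation}
Then the conclusions of Theorem \ref{th1} hold for \eqref{KdV1}, with \eqref{H2bis} in the role of Hypothesis \ref{H2}.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{MTZ} the function $\int_0^x\alpha^{-4/3}\alpha_t\,dy$ is required to be bounded, which excludes for instance a non-constant $\alpha=\alpha(t)$. This condition is no longer needed. On the other hand, we ask for slightly more smoothness of $\Psi$ than is stated there, so that the change of unknown yields $d\in L^\infty_TC_b^{m-1}$.
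\end{remark}

\begin{corollary}\label{cor}
In Theorem \ref{th2}, assume \eqref{H2bis}, $\inf\epsilon>0$ and $\beta/\epsilon\le\frac32(\alpha/\epsilon)_x$. If $s\ge0$, one can take $T_0=T$.
\end{corollary}

Our last result shows that the range $s\ge-1/2$ cannot be enlarged in either theorem.

\begin{theorem}\label{th3}
Let the coefficients of \eqref{KdV2} be independent of $t$ and belong to $C_b^\infty$, with $b\equiv0$ and
\begin{equation}\label{nondecay}
\limsup_{R\to\infty}\frac1R\int_{-R}^Rf^2\,dx>0.
\end{equation}
For every $T>0$ there are data $u_{0,n}\in C_c^\infty(\R)$, tending to $0$ in $H^s(\R)$ for all $s<-\frac12$, whose solutions $u_n$ belong to $C([0,T];L^2)$ and satisfy
$$\liminf_{n\to\infty}\ \sup_{0\le t\le T}\|u_n(t)\|_{H^r}>0\qquad\text{for all }r\in\R.$$
The same holds for \eqref{KdV1} if its coefficients are independent of $t$ and belong to $C_b^\infty$, $\alpha\ge\alpha_0>0$, $\int_0^x\beta/\alpha$ is bounded, and \eqref{nondecay} holds with $\epsilon(\beta-\alpha_x)$ in place of $f$.
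\end{theorem}

For example, if $\alpha$ is smooth, positive, periodic and not constant, then $u_t+\alpha(x)u_{xxx}=uu_x$ is locally well-posed in $H^s(\R)$ if and only if $s\ge-1/2$. The same is true of the variable depth model of \cite{I}, in the form considered in \cite{IL}, over any smooth non-flat periodic bottom. Theorem \ref{th3} does not apply to decaying perturbations of KdV, and we do not determine the threshold for that subclass.

Section \ref{sect2} contains the function spaces and three technical lemmas, which are proved in the appendix. In Section \ref{sect3} we deduce Theorem \ref{th2} and Corollary \ref{cor} from Theorem \ref{th1}. The estimates for \eqref{KdV2} are established in Section \ref{sect4}. Theorems \ref{th1} and \ref{th3} are proved in Sections \ref{sect5} and \ref{sect6}.

\section{Notations, function spaces and technical lemmas}\label{sect2}
\subsection{Notations}
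In Sections \ref{sect2}, \ref{sect4} and in the appendix, Hypothesis \ref{H1} is in force and the time interval is $[0,1]$. Implicit constants may depend on $m$, on $s$, and on an upper bound $\Lambda$ for the norms in the hypotheses. Functions may be complex-valued. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. We set
$$a=c+b_x,\qquad Lu=u_t+u_{xxx}-(bu_x)_x+au_x+du,\qquad \NL(u)=euu_x+fu^2,$$
so that \eqref{KdV2} reads $Lu=\NL(u)$. Note that $a_x\in L^\infty_tC_b^{m-2}$ and $|a|\lesssim\cro x$. Since $b\ge0$, Taylor's formula gives Glaeser's inequality $b_x^2\le2\|b_{xx}\|_{L^\infty}b$. In particular $\sqrt b$ is Lipschitz in $x$.

If $g^{(r)}\in L^\infty$, $r\ge1$, and $K>0$, convolution with a suitable Schwartz function gives
\begin{equation}\label{split}
g=g_{<K}+g_{>K},\qquad \operatorname{spec}g_{<K}\subset[-K,K],\qquad\|g_{>K}\|_{L^\infty}\lesssim K^{-r}\|g^{(r)}\|_{L^\infty}.
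\end{equation}

For $\ell>0$ we define
$$\omega(x)=\frac1{\pi(1+x^2)},\quad\omega_\ell(x)=\ell\omega(\ell x),\quad \M_\ell h=(\omega_\ell*|h|^2)^{1/2},\quad h^*=|h|+\M_1h.$$
The operator $\M_\ell$ is subadditive and bounded on $L^p$ for $p\ge2$, and $\|\M_1h\|_{L^\infty}\le\|h\|_{L^2}$. Since $\omega_\ell*\omega_\ell=\omega_{\ell/2}\le2\omega_\ell$,
\begin{equation}\label{maj}
|k|\le\omega_\ell\quad\Longrightarrow\quad|k*h|\le\M_\ell h,\qquad\M_\ell(k*h)\le\M_\ell\M_\ell h\le\sqrt2\,\M_\ell h.
\end{equation}
We put $J=(1+\partial_x)^{-1}$. Its kernel $\exp(-x)1_{x>0}$ is $O(\omega)$.

We need a frequency decomposition that is finer than the dyadic one. Let $C_0\ge1$ be the constant of Lemma \ref{lemwave} below, which depends only on $\Lambda$, and let $\kappa=1/(100C_0)$. Fix an even $\phi\in C_c^\infty(]-1,1[)$ with $\phi\ge0$ and $\sum_{j\in\Z}\phi(\cdot-j)=1$. For $j\in\Z$, let $P_j$ be the multiplier with symbol $\phi(\kappa^{-1}\operatorname{arsinh}(\kappa\xi)-j)$, and set
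$$\xi_j=\kappa^{-1}\sinh(\kappa j),\qquad\ell_j=2\cosh(\kappa j),\qquad N_j=\cro{\xi_j},\qquad I_j=[\xi_{j-1},\xi_{j+1}].$$
The symbol of $P_j$ is supported in $I_j\subset[\xi_j-\ell_j,\xi_j+\ell_j]$, its kernel is $O(N_j\cro{N_jx}^{-10})$, and its transpose is $P_{-j}$. We have $N_j\sim\ell_j\sim\exp(\kappa|j|)$, and $\ell_j\le3\kappa|\xi_j|$ when $|\xi_j|\ge1/\kappa$. We call $j$ and $k$ \emph{separated} if
$$\min(|\xi_j|,|\xi_k|)\le\tfrac34\max(|\xi_j|,|\xi_k|).$$
For each $j$, only $O(1)$ indices $k$ are not separated from $j$.

\subsection{Function spaces}
Let $\Gamma$ be a compact interval. A \emph{$\Gamma$-density} is a nonnegative $\rho\in L^\infty_tL^1_x$ such that, in the sense of distributions,
\begin{equation}\label{dens}
\rho_t+\partial_x\bigl((a-\vartheta)\rho\bigr)=\mu
\end{equation}
for some $\mu\in L^1_{tx}$ and some measurable $\vartheta$ with values in $\Gamma$. We set
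$$[\rho]_\Gamma=\|\rho\|_{L^\infty_tL^1_x}+\inf\|\mu\|_{L^1_{tx}},$$
the infimum being taken over all such $(\vartheta,\mu)$. Because $\Gamma$ is convex, $[\cdot]_\Gamma$ is countably subadditive. Let
$$\Gamma(\xi,\ell)=\{\vartheta\in\R:|\vartheta-3\xi^2|\le C_0\ell(|\xi|+\ell)\},\qquad\Gamma_j=\Gamma(\xi_j,\ell_j),$$
and define the space $X_j=X_{-j}$ by
$$\|z\|_{X_j}=\inf\bigl\{[\rho]_{\Gamma_j}^{1/2}:|z|^2\le\rho\bigr\}+\|z\|_{L^4_{tx}}.$$
The inequality $|\sum z_n|^2\le(\sum\lambda_n)\sum|z_n|^2/\lambda_n$, for $\lambda_n>0$, shows that this is a complete norm. It is monotone in $|z|$ and controls the norm of $L^\infty_tL^2_x$.

If $w=\sum w_j$ with $\operatorname{spec}w_j\subset I_j$, we write
$$\|w\|_{(s)}^2=\sum_jN_j^{2s}\|w_j\|_{X_j}^2,$$
the decomposition being understood. We let $X^s\subset C_tH^s$ be the space of $u$ such that each $P_ju$ is in $C_tL^2$ and this quantity is finite for the decomposition $u=\sum P_ju$. It is then denoted by $\|u\|_{X^s}^2$. Finally, $Y^s$ is the completion of $L^1_tH^s$ for
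$$\|F\|_{Y^s}=\sup\Bigl\{\Bigl|\iint Fw\Bigr|:\ w=\sum w_j\text{ a finite sum},\ \|w\|_{(-s)}\le1\Bigr\}\lesssim\|F\|_{L^1_tH^s}.$$

\subsection{Technical lemmas}
\begin{lemma}\label{lemdens}
1. For every $\Gamma$-density $\rho$ we have $[\omega_\ell*\rho]_\Gamma\lesssim[\rho]_\Gamma$, uniformly in $\ell$ and $\Gamma$.

2. If $\operatorname{dist}(\Gamma,\Gamma')\ge\Delta>0$, then
\begin{equation}\label{divcurl}
\Delta\iint\rho\rho'\lesssim\|\rho\|_{L^\infty_tL^1_x}[\rho']_{\Gamma'}+[\rho]_\Gamma\|\rho'\|_{L^\infty_tL^1_x}.
\end{equation}
\end{lemma}
By point 1 and \eqref{maj}, the operators $\M_\ell$ and $P_k$ are uniformly bounded on $X_j$. Hence finite sums $\sum_{|j|\le n}P_ju$ are dense in $X^s$. For the same reason, if $\operatorname{spec}z\subset I_j$,
$$N_j^{-1}\|z_x\|_{X_j}+N_j\|Jz\|_{X_j}\lesssim\|z\|_{X_j}.$$

\begin{lemma}\label{lemwave}
There is $C_0\ge1$, depending only on $\Lambda$, with the following property. Let $\ell\ge1$, let $\tilde b$ be either $b$ or $0$, and let $z\in L^\infty_tL^2_x$ have spectrum in $[\xi-\ell,\xi+\ell]$ and satisfy
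$$z_t+z_{xxx}-(\tilde bz_x)_x+az_x=G\in L^1_tL^2_x.$$
Then $z\in C_tL^2$, $|z|\lesssim\M_\ell z$, and
\begin{gather}
\frac{d}{dt}\|z\|_{L^2}^2+2\|\tilde b^{1/2}z_x\|_{L^2}^2=\int a_x|z|^2+2\re\int\bar zG,\label{energy}\\
\bigl[(\M_\ell z)^2\bigr]_{\Gamma(\xi,\ell)}\lesssim\|z\|_{L^\infty_tL^2_x}^2+\|\tilde b^{1/2}z_x\|_{L^2_{tx}}^2+\|zG\|_{L^1_{tx}}.\label{wave}
\end{gather}
\end{lemma}

\begin{lemma}\label{lemcom}
Let $2-m<s<m-1$, $u\in L^\infty_tH^s$, $Lu=F$ and $z=P_ju$. Then
\begin{equation}\label{eqz}
z_t+z_{xxx}-(bz_x)_x+az_x=P_jF+b_xG_1+G_2,
\end{equation}
where, for almost every $t$,
$$\|z\|_{L^2}+N_j^{-1}\|G_1\|_{L^2}+\|G_2\|_{L^2}\lesssim\nu_j(t),\qquad\sum_jN_j^{2s}\nu_j(t)^2\lesssim\|u(t)\|_{H^s}^2.$$
The constants are locally uniform in $s$. Moreover,
\begin{equation}\label{sqrtb}
N_j\|\sqrt b\,z\|_{L^2}+N_j^{-1}\|\sqrt b\,z_{xx}\|_{L^2}\lesssim\|\sqrt b\,z_x\|_{L^2}+\|z\|_{L^2}.
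\end{equation}
\end{lemma}

\section{Transformation of the problem and proof of Theorem \ref{th2}}\label{sect3}
\subsection{Link between \eqref{KdV1} and \eqref{KdV2}}
We use the change of unknown of \cite[Section 3]{MTZ}:
\begin{equation}\label{change}
u(t,x)=k(t,x)\,\tilde u(t,A(t,x)),\quad A=\int_0^x\alpha^{-1/3}dy,\quad k=\alpha^{1/3}\exp(-\Psi/3).
\end{equation}
By the chain rule, \eqref{KdV1} for $u$ becomes \eqref{KdV2} for $\tilde u$, with
\begin{equation}\label{coef}
\begin{aligned}
b&=-\beta_2\alpha^{-2/3},\qquad e=\epsilon kA_x,\qquad f=\epsilon k_x,\\
c&=A_t+\gamma A_x+k^{-1}\bigl[\alpha(3k_{xx}A_x+3k_xA_{xx}+kA_{xxx})+\beta(2k_xA_x+kA_{xx})\bigr],\\
d&=\delta+k^{-1}(k_t+\alpha k_{xxx}+\beta k_{xx}+\gamma k_x).
\end{aligned}
\end{equation}
Here the left-hand sides are evaluated at $(t,A(t,x))$ and the right-hand sides at $(t,x)$.

The transpose of \eqref{change} is a bijection of the class of compactly supported test functions that are Lipschitz in $t$ and $C^3$ in $x$. These test functions are admissible by density, so weak solutions correspond to weak solutions. This is the argument of \cite[Proposition 3.1]{MTZ}. It is local, and does not use any bound on $A_t$ at infinity.

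\subsection{Proof of Theorem \ref{th2} and Corollary \ref{cor} assuming Theorem \ref{th1}}
The functions $k$ and $A_x$ are bounded from below and belong to $L^\infty_TC_b^{m+2}$. Their time derivatives belong to $L^\infty_TC_b^{m-1}$, and $A_t(t,0)=0$. Hence \eqref{coef} satisfies Hypothesis \ref{H1}, and $c-A_t$ is bounded. Writing $y=A(t,x)$, we have
$$e_t+ce_y=\partial_t(\epsilon kA_x)+(c-A_t)e_y,$$
so \eqref{H2bis} implies Hypothesis \ref{H2}.

For $|\sigma|\le m$ and each $t$, \eqref{change} is an isomorphism of $H^\sigma$, with bounds that are uniform in $t$. For $|\sigma|<m$, this isomorphism and its inverse are strongly continuous in $t$, as one checks on $C_c^\infty(\R)$. Theorem \ref{th2} thus follows from Theorem \ref{th1}.

Under the assumptions of Corollary \ref{cor}, a solution in $C_tH^{3/2}$ satisfies
$$\frac d{dt}\int\frac{u^2}\epsilon=\int\Bigl(\frac{2\beta}\epsilon-3\Bigl(\frac\alpha\epsilon\Bigr)_x\Bigr)u_x^2+O(\|u\|_{L^2}^2)\le C\|u\|_{L^2}^2.$$
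By point 3 of the theorem and the density of $H^{3/2}$ in $L^2$, the resulting bound $\|u(t)\|_{L^2}\lesssim\|u_0\|_{L^2}$ holds for all $L^2$ solutions. Point 3 then allows us to reach the time $T$ in finitely many steps. \qed

\section{Estimates on the solutions to \eqref{KdV2}}\label{sect4}
\subsection{The linear estimate}
\begin{proposition}\label{proplin}
Let $2-m<s<m-1$. For $u_0\in H^s$ and $F\in L^1_tH^s$, the problem $Lu=F$, $u(0)=u_0$, has a unique solution $u=\Sol(u_0,F)$ in $L^\infty_tH^s$. It belongs to $X^s$ and
\begin{equation}\label{lin1}
\|u\|_{X^s}\lesssim\|u_0\|_{H^s}+\|F\|_{Y^s}.
\end{equation}
In particular $\Sol$ extends to $H^s\times Y^s$. Moreover, if $u\in L^\infty_tH^{s+1/2}$ and $Lu\in L^2_tH^{s-1/2}$, then $u\in X^s$ and
\begin{equation}\label{lin2}
\|u\|_{X^s}^2\lesssim\|u(0)\|_{H^s}^2+\|u\|_{L^2_tH^{s+1/2}}\|Lu\|_{L^2_tH^{s-1/2}}.
\end{equation}
The constants are locally uniform in $s$.
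\end{proposition}

\begin{proof}
Let $u\in L^\infty_tH^s$ and $Lu=F$, with $P_jF\in L^1_tL^2_x$ for all $j$. Write $z=P_ju$ and $N=N_j$, and set
$$\mathcal E_j=\sup_{\ell>0}\iint\M_\ell z\,|P_jF|,\qquad\mathcal A_j=\|z(0)\|_{L^2}^2+\int_0^1\nu_j^2\,dt+\mathcal E_j.$$

\emph{Step 1. Energy and density.} By Glaeser's inequality and \eqref{sqrtb},
$$\int|z|\,|b_xG_1+G_2|\,dx\lesssim(\|\sqrt b\,z_x\|_{L^2}+\nu_j)\nu_j.$$
So \eqref{energy} and \eqref{eqz} give
$$\|z(t)\|_{L^2}^2+\int_0^t\|\sqrt b\,z_x\|_{L^2}^2\lesssim\|z(0)\|_{L^2}^2+\int_0^t\nu_j^2+\mathcal E_j\le\mathcal A_j.$$
Summing with the weights $N_j^{2s}$ and using Gronwall's lemma, we obtain
\begin{equation}\label{sumA}
\sum_jN_j^{2s}\mathcal A_j\lesssim\|u(0)\|_{H^s}^2+\sum_jN_j^{2s}\mathcal E_j.
\end{equation}
Also, \eqref{wave} gives $[(\M_{\ell_j}z)^2]_{\Gamma_j}\lesssim\mathcal A_j$.

\emph{Step 2. We claim that $\|z\|_{L^4_{tx}}^2\lesssim\mathcal A_j$.} By Bernstein's inequality we may assume $|\xi_j|\ge1/\kappa$. We use a Whitney decomposition of $z^2$, as in \cite{TVV}. Take a smooth partition
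$$1=\psi_0(\kappa\zeta)+\sum_{\ell=2,4,8,\dots}\psi(\kappa\zeta/\ell),$$
with $\psi_0$ compactly supported and $\psi$ supported in $\frac12\le|\zeta|\le2$. Taking for $\zeta$ the difference of the two frequencies, we get $z^2=\sum_{\ell=1,2,4,\dots}\mathcal B_\ell(z,z)$. Here
$$\mathcal B_\ell(h_1,h_2)(x)=\int k_\ell(y)h_1(x+y)h_2(x-y)\,dy,\qquad|k_\ell|\lesssim\omega_\ell,$$
so that $|\mathcal B_\ell(h_1,h_2)|\lesssim\M_\ell h_1\,\M_\ell h_2$. In particular
$$\|\mathcal B_1(z,z)\|_{L^2_{tx}}\lesssim\|z\|_{L^\infty_tL^2_x}^2\lesssim\mathcal A_j.$$

Fix $\ell\ge2$. We may assume $\ell\le12\kappa^2|\xi_j|$, since otherwise $\mathcal B_\ell(z,z)=0$. For $p\in\Z$, let $\Pi_p$ be the multiplier with symbol $\phi(\xi/\ell-p)$, and put $z_p=\Pi_pz$ and $\rho_p=(\M_\ell z_p)^2$. Only $O(N)$ of the $z_p$ are nonzero, and for these $|p\ell-\xi_j|\le|\xi_j|/2$. They satisfy
$$(\partial_t+\partial_x^3+a\partial_x)z_p=\Pi_pH+\Pi_pP_jF+[a,\Pi_p]z_x,\qquad H=(bz_x)_x+b_xG_1+G_2.$$
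By \eqref{sqrtb} and Step 1, $\|H\|_{L^2_{tx}}^2\lesssim N^2\mathcal A_j$. By \eqref{maj}, $\|z_p\,\Pi_pP_jF\|_{L^1_{tx}}\lesssim\mathcal E_j$.

The kernel of $\Pi_p$ is $\exp(ip\ell x)k(x)$, where $k$ is a Schwartz function at scale $1/\ell$. Bessel's inequality in $p$ on intervals of length $2\pi/\ell$, followed by the Cauchy--Schwarz inequality over these intervals, gives
$$\sum_p\bigl|[a,\Pi_p]h(x)\bigr|^2\lesssim\ell^{-1}\int\cro{\ell(x-y)}^2|k(x-y)|^2|a(x)-a(y)|^2|h(y)|^2dy.$$
Hence $\sum_p\|[a,\Pi_p]z_x\|_{L^2}^2\lesssim\ell^{-2}N^2\|z\|_{L^2}^2$. Applying \eqref{wave} with $\tilde b=0$ and the Cauchy--Schwarz inequality in $p$, we find
$$\sum_p[\rho_p]_{\Gamma(p\ell,\ell)}\lesssim N\mathcal A_j,\qquad\sup_p\|\rho_p\|_{L^\infty_tL^1_x}\lesssim\mathcal A_j.$$

The term $\mathcal B_\ell(z_p,z_q)$ vanishes unless $\frac1{4\kappa}\le|p-q|\le\frac3\kappa$, and its spectrum lies within $2\ell$ of $(p+q)\ell$. These terms are therefore almost orthogonal. For such $p,q$, the centers of $\Gamma(p\ell,\ell)$ and $\Gamma(q\ell,\ell)$ are at least $\frac3{4\kappa}\ell|\xi_j|$ apart, while the radii are at most $2C_0\ell|\xi_j|$. The two intervals are thus at distance $\gtrsim\ell N$. By \eqref{divcurl},
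$$\|\mathcal B_\ell(z,z)\|_{L^2_{tx}}^2\lesssim\sum_{\frac1{4\kappa}\le|p-q|\le\frac3\kappa}\iint\rho_p\rho_q\lesssim(\ell N)^{-1}N\mathcal A_j^2=\ell^{-1}\mathcal A_j^2.$$
Summing over the dyadic numbers $\ell$ proves the claim.

\emph{Step 3. Conclusion.} We now have $\|P_ju\|_{X_j}^2\lesssim\mathcal A_j$, so $\|u\|_{X^s}^2$ is bounded by the right-hand side of \eqref{sumA}. Since
$$\mathcal E_j\le\int_0^1\|P_ju\|_{L^2}\|P_jF\|_{L^2}\,dt,$$
this proves uniqueness and \eqref{lin2}. It also shows that $u\in X^s$ when $F\in L^1_tH^s$.

Next, choose for each $j$ a number $\ell$ that almost realizes $\mathcal E_j$, and set
$$w_{-j}=N_j^{2s}P_{-j}\bigl(\M_\ell(P_ju)\,\overline{\operatorname{sgn}P_jF}\bigr).$$
Then $\|w_{-j}\|_{X_{-j}}\lesssim N_j^{2s}\|P_ju\|_{X_j}$. Testing $F$ against finite sums of the $w_{-j}$ gives $\sum N_j^{2s}\mathcal E_j\lesssim\|u\|_{X^s}\|F\|_{Y^s}$, and \eqref{lin1} follows.

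For existence, replace $a$ by $a(t,x)\chi(x/n)$ with $\chi$ a cutoff, and mollify the coefficients and the data. This preserves $b\ge0$ and the bounds on the coefficients, up to a constant. The regularized problems have $H^\infty$ solutions by the classical energy method. These are bounded in $L^\infty_tH^s$ by \eqref{lin1}, and any weak limit is a solution.
\end{proof}

\subsection{Bilinear and trilinear estimates}
If $|\xi_j|\ge1/\kappa$ and $|\xi_k|\le\frac34|\xi_j|$, our choice of $\kappa$ gives $\operatorname{dist}(\Gamma_j,\Gamma_k)\ge\xi_j^2$. We use \eqref{divcurl} in this case and the $L^4$ norms in all other cases. This yields
\begin{equation}\label{bil}
\|zw\|_{L^2_{tx}}\lesssim\|z\|_{X_j}\|w\|_{X_k}\times\begin{cases}\max(N_j,N_k)^{-1}&\text{if $j,k$ are separated},\\1&\text{otherwise}.\end{cases}
\end{equation}

\begin{lemma}
For $|s|<1$,
\begin{gather}
\|w^*u\|_{L^2_{tx}}\lesssim\|w\|_{(-s)}\|u\|_{X^s},\label{bil2}\\
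\|\omega^{1/2}u\|_{L^2_{tx}}\lesssim\|u\|_{X^s}.\label{kato}
\end{gather}
\end{lemma}
\begin{proof}
We have $w^*\le\sum w_j^*$ and $\|w_j^*\|_{X_j}\lesssim\|w_j\|_{X_j}$. After inserting the Sobolev weights in \eqref{bil}, the separated pairs carry the summable factor $\max(N_j,N_k)^{|s|-1}$. The other pairs are summed by the Cauchy--Schwarz inequality. This proves \eqref{bil2}.

The function $\omega$ satisfies \eqref{dens} with $\vartheta=0$ and $\mu=(a\omega)_x\in L^1_{tx}$, so $\omega^{1/2}\in X_0$. Since $0$ is separated from every index, \eqref{kato} follows from \eqref{bil}.
\end{proof}

\begin{lemma}\label{lemtri}
Let $z_i\in X_{j_i}$ have spectrum in $I_{j_i}$, $i=1,2,3$. Let $N_{max}\ge N_{med}\ge N_{min}$ be the numbers $N_{j_i}$ in decreasing order. For every integer $r\ge1$,
$$\Bigl|\iint gz_1z_2z_3\Bigr|\lesssim\frac1{N_{max}}\Bigl(\frac{N_{med}}{N_{max}}\Bigr)^r\|g\|_{L^\infty_tC_b^r}\prod_{i=1}^3\|z_i\|_{X_{j_i}}.$$
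\end{lemma}
\begin{proof}
We may assume $|\xi_{j_1}|\ge|\xi_{j_2}|\ge|\xi_{j_3}|$ and $|\xi_{j_1}|\ge1/\kappa$.

Suppose that $j_1$ and $j_3$ are separated. We bound the integral by $\|g\|_{L^\infty}\|z_1z_3\|_{L^2}\|z_2\|_{L^2}$ and use \eqref{bil}. When $N_{max}\gg N_{med}$, we first replace $g$ by $g_{>K}$ with $K\sim N_{max}$, which gains $N_{max}^{-r}$ by \eqref{split}.

Otherwise $|\xi_{j_1}+\xi_{j_2}+\xi_{j_3}|\ge|\xi_{j_1}|/2$, and the spectrum of $z_1z_2z_3$ is at distance at least $|\xi_{j_1}|/4$ from the origin. We can again replace $g$ by $g_{>K}$ with $K\sim N_{max}$, and we conclude with the $L^4$ norms.
\end{proof}

The multilinear estimates below are proved for finite sums, for which all the expressions belong to $L^1_tH^s$. They are then extended by density.

\begin{proposition}\label{proppos}
For $0<\sigma\le s<m-1$,
$$\|e\,\partial_x(u_1u_2)\|_{Y^s}+\|fu_1u_2\|_{Y^s}\lesssim\sigma^{-1/2}\bigl(\|u_1\|_{X^s}\|u_2\|_{X^\sigma}+\|u_1\|_{X^\sigma}\|u_2\|_{X^s}\bigr).$$
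The constant is uniform as long as $s$ stays away from $m-1$.
\end{proposition}
\begin{proof}
Test against $w=\sum w_l$, move the derivative onto $ew$, and apply Lemma \ref{lemtri} with $r=m-1$ to $P_ju_1$, $P_ku_2$ and $w_l$. By symmetry let $N_k\le N_j$, and measure $u_1$ in $X^s$ and $u_2$ in $X^\sigma$. We are left with three $\ell^2$ sequences and the kernel
$$\frac{N_l^{1+s}N_j^{-s}N_k^{-\sigma}}{N_{max}}\Bigl(\frac{N_{med}}{N_{max}}\Bigr)^{m-1}\le N_k^{-\sigma}\min\Bigl\{\Bigl(\frac{N_l}{N_j}\Bigr)^{1+s},\Bigl(\frac{N_j}{N_l}\Bigr)^{m-1-s}\Bigr\}.$$
Schur's test in $(j,l)$ and the bound $\sum_kN_k^{-2\sigma}\lesssim\sigma^{-1}$ complete the proof.
\end{proof}

\subsection{The quadratic change of unknown}
In this subsection we assume Hypothesis \ref{H2}. We set $U=Ju$, so that $u=U+U_x$.

\begin{lemma}\label{lemnf}
Let $u\in L^\infty_tL^2_x$ be a weak solution of \eqref{KdV2}. Then $v=u-\frac e6U^2$ satisfies $Lv=Q+C$, where
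\begin{equation}\label{QC}
\begin{aligned}
Q&=g_1UU_{xx}+g_2U_x^2+g_3UU_x+g_4U^2-\tfrac e3U\,\mathcal KU,\\
C&=-\tfrac{e^2}6Uu^2-\tfrac e3U\,J(g_5u^2).
\end{aligned}
\end{equation}
Here $g_1,g_2\in L^\infty_tC_b^2$, $g_3,g_4,g_5\in L^\infty_{tx}$, and $\mathcal K(t)$ is uniformly bounded on $L^p(\R)$, $1\le p\le\infty$. These objects depend only on the coefficients.
\end{lemma}
\begin{proof}
We have $(1+\partial_x)LU=\NL(u)-(b_xU_x)_x+a_xU_x+d_xU$. Since $J\partial_x=1-J$,
\begin{equation}\label{LU}
LU=\tfrac e2u^2+J(g_5u^2)-b_xU_x+\mathcal KU,
\end{equation}
where $g_5=f-\frac12(e+e_x)$ and $\mathcal KU=J((a_x+b_x)U_x+d_xU)$. The operator $\mathcal K$ is bounded because $J(gU_x)=gU-J((g+g_x)U)$ and $a_x+b_x\in L^\infty_tC_b^1$. Leibniz's rule gives
\begin{align*}
L\bigl(\tfrac e6U^2\bigr)={}&eU_xU_{xx}+\tfrac e3U\,LU+e_xUU_{xx}+\bigl(e_x-\tfrac13be\bigr)U_x^2+\bigl(e_{xx}-\tfrac23be_x\bigr)UU_x\\
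&+\tfrac16\bigl(e_t+ae_x+e_{xxx}-(be_x)_x-de\bigr)U^2,
\end{align*}
where $U_xU_{xx}$ means $\frac12\partial_x(U_x^2)$.

To justify this identity, apply it to a mollification $U_n$ of $U$ in $x$. We know that $U\in L^\infty_tH^1$ and $LU\in L^\infty_t(L^1+L^2)$. By Friedrichs' lemma, $LU_n$ differs from the mollification of $LU$ by a term that tends to $0$ in $L^2_{tx}$. So every term passes to the limit.

Finally,
$$\NL(u)=eU_xU_{xx}+e(UU_{xx}+U_x^2+UU_x)+f(U+U_x)^2.$$
The terms $eU_xU_{xx}$ cancel. We obtain \eqref{QC} with $g_1=e-e_x$ and $g_2=e-e_x+f+\frac13be$.
\end{proof}

The correction $\frac e6U^2$ will be placed in the Banach space $E\subset C_tL^2$ with norm
$$\|B\|_E=\|B\|_{L^\infty_tL^2_x}+\|B\|_{L^2_tH^1}+\sup_j\ \sup_{\|z\|_{X_j}\le1}N_j\|(JB)^*z\|_{L^2_{tx}}.$$
For $-\frac12\le s\le0$ we let $Z^s=X^s\times E$, with $\|\bu\|_s=\|v\|_{X^s}+\|B\|_E$ for $\bu=(v,B)$. To such a pair we associate
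$$u=v+B,\qquad V=Jv,\qquad W=JB,\qquad U=V+W.$$
Note that $\|u\|_{L^\infty_tH^s}+\|V\|_{X^{s+1}}\lesssim\|\bu\|_s$.

\begin{proposition}\label{propneg}
Let $-\frac12\le s\le0$ and $\bu_1,\bu_2,\bu_3\in Z^s$. Put $\Pi=\|\bu_1\|_{-1/2}\|\bu_2\|_{-1/2}$. Then
\begin{gather}
\|U_1^*u_2\|_{L^2_{tx}}+\|eU_1U_2\|_E\lesssim\Pi,\label{n1}\\
\|U_1u_2u_3\,g\|_{Y^s}+\|eU_1J(gu_2u_3)\|_{Y^s}\lesssim\|g\|_{L^\infty_{tx}}\,\Pi\,\|\bu_3\|_s.\label{n2}
\end{gather}
Moreover, if $p,p'\ge0$, $p+p'\le2$ and $g\in L^\infty_tC_b^2$, then
\begin{equation}\label{n3}
\|g\,\partial_x^pU_1\,\partial_x^{p'}U_2\|_{Y^s}\lesssim\|g\|_{L^\infty_tC_b^2}\bigl(\|\bu_1\|_s\|\bu_2\|_{-1/2}+\|\bu_1\|_{-1/2}\|\bu_2\|_s\bigr).
\end{equation}
The last three terms of $Q$, viewed as bilinear expressions, are $O(\Pi)$ in $L^2_{tx}$ and hence in $Y^s$.
\end{proposition}

\begin{proof}
\emph{Proof of \eqref{n1}.} We have
$$U_1^*|u_2|\le V_1^*|v_2|+W_1^*|v_2|+U_1^*|B_2|.$$
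The first term is handled by \eqref{bil2}. The norm of the second is at most $\|B_1\|_E\sum_jN_j^{-1}\|P_jv_2\|_{X_j}$. The norm of the third is at most $\|U_1^*\|_{L^\infty_tL^2_x}\|B_2\|_{L^2_tL^\infty_x}$. This proves the first bound.

Together with $U_x=u-U$ and $H^{1/2}\subset L^4$, this bound gives the last assertion of the proposition. It also controls $eU_1U_2$ in $L^\infty_tL^2_x\cap L^2_tH^1$. This function is in $C_tL^2$, because $e$ is bounded and locally Lipschitz in $(t,x)$.

Now fix $j$ and $z$ with $\|z\|_{X_j}\le1$. Split $U_i=U_i^{lo}+U_i^{hi}$, where $U_i^{hi}$ is the sum of the $P_kV_i$ over $|\xi_k|>\frac34|\xi_j|$. By \eqref{bil} and the definition of $E$,
$$N_j\|(U_i^{lo})^*z\|_{L^2_{tx}}+N_j^{1/2}\|U_i^{hi}\|_{L^4_{tx}}+\|U_i^{hi}\|_{L^\infty_tL^2_x}\lesssim\|\bu_i\|_{-1/2}.$$
The Cauchy--Schwarz inequality and \eqref{maj} give the pointwise bound
$$(J(eh_1h_2))^*\lesssim\|h_1\|_{L^2}\M_1h_2.$$
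So $U_1^{lo}U_2$ and $U_1^{hi}U_2^{lo}$ contribute $O(N_j^{-1}\Pi)$ to $\|(J(eU_1U_2))^*z\|_{L^2_{tx}}$. The remaining product contributes at most
$$\|(J(eU_1^{hi}U_2^{hi}))^*\|_{L^2_tL^\infty_x}\|z\|_{L^\infty_tL^2_x}\lesssim\|U_1^{hi}\|_{L^4_{tx}}\|U_2^{hi}\|_{L^4_{tx}}\lesssim N_j^{-1}\Pi.$$

\emph{Proof of \eqref{n2}.} Let $\|w\|_{(-s)}\le1$. Since $\omega*|U_1w|\le\M_1U_1\,\M_1w$, the pairing of either term with $w$ is bounded by a constant times
$$\|g\|_{L^\infty_{tx}}\|U_1^*u_2\|_{L^2_{tx}}\|w^*u_3\|_{L^2_{tx}}.$$
We have $\|w^*v_3\|_{L^2_{tx}}\lesssim\|v_3\|_{X^s}$ by \eqref{bil2}. Also $\|w^*B_3\|_{L^2_{tx}}\lesssim\|B_3\|_{L^2_tL^\infty_x}$, because $-s\ge0$. We conclude by \eqref{n1}.

\emph{Proof of \eqref{n3}.} Normalize $g$, and consider first $g\,\partial_x^pV_1\,\partial_x^{p'}V_2$. We apply Lemma \ref{lemtri} with $r=1$ to the pieces $P_jV_1$, $P_kV_2$ and $w_l$. By symmetry let $N_k\le N_j$, and measure $v_1$ in $X^s$ and $v_2$ in $X^{-1/2}$. The derivatives and the two operators $J$ cost at most $N_j/N_k$. The kernel is therefore
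$$\frac{N_{med}}{N_{max}^2}N_j^{1-s}N_k^{-1/2}N_l^s\le\begin{cases}(N_j/N_l)^{2-s}N_k^{-1/2}&\text{if }N_k\le N_j\le N_l,\\(N_l/N_j)^{1+s}N_k^{-1/2}&\text{if }N_k\le N_l\le N_j,\\(N_k/N_j)^{1/2}N_l^{-1/2}&\text{if }N_l\le N_k\le N_j.\end{cases}$$
The last line uses $s\ge-1/2$. In each case the kernel is at most $(N_{med}/N_{max})^{1/2}N_{min}^{-1/2}$, which is summable against three $\ell^2$ sequences.

In the other terms one factor, say the first, is $W_1\in L^2_tH^2$. If $p,p'\le1$, the product is in $L^2_tH^s$ because $H^1\cdot H^s\subset H^s$. If $(p,p')=(2,0)$, it is in $L^2_tH^s$ because $L^2\cdot H^{s+1}\subset H^s$. The term $gW_1\partial_x^2W_2$ is treated in the same way, by symmetry.

Only $gW_1\partial_x^2V_2$ remains. Put $z_j=\partial_x^2P_jV_2$, so that $\|z_j\|_{X_j}\lesssim N_j\|P_jv_2\|_{X_j}$. If $N_j\sim N_l$, the definition of $E$ gives
$$\Bigl|\iint gW_1z_jw_l\Bigr|\lesssim\|B_1\|_E\|P_jv_2\|_{X_j}\|w_l\|_{X_l},$$
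which is summable. Otherwise, let $N\gg N'$ be the larger and the smaller of $N_j$ and $N_l$. Only frequencies $\gtrsim N$ of $gW_1$ contribute. By Bernstein's inequality the integral is at most
$$CN^{-2}\|gW_1\|_{L^2_tH^2}\,N_j(N')^{1/2}\|P_jv_2\|_{X_j}\|w_l\|_{X_l}.$$
The Sobolev weights cost at most $(N/N')^{1/2}$. This leaves the summable factor $N^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sect5}
\subsection{Scaling and fixed points}\label{sect51}
For $0<\lambda\le1$, the function $\lambda^2u(\lambda^3t,\lambda x)$ solves \eqref{KdV2} with coefficients $\lambda b$, $\lambda^2c$, $\lambda^3d$, $e$, $\lambda f$, evaluated at $(\lambda^3t,\lambda x)$. The norms in Hypotheses \ref{H1} and \ref{H2} do not increase. The $H^\sigma$-norm of the datum is multiplied by at most $\lambda^{3/2+\min(\sigma,0)}$. It is therefore enough to work on $[0,1]$, with data that are small in $H^\sigma$ for some $\sigma\in[-\frac12,s]$. We then obtain $T_0=\lambda^3$.

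If $s>0$, we fix $\sigma\in\,]0,s]$ and solve in $X^s$ the equation
\begin{equation}\label{F1}
u=\Sol(u_0,\NL(u)).
\end{equation}
If $s\le0$, we take $\sigma=-1/2$ and solve, for $\bu=(v,B)\in Z^s$, the system
\begin{equation}\label{F2}
v=\Sol\bigl(u_0-\tfrac16e(0)(Ju_0)^2,\ Q+C\bigr),\qquad B=\tfrac e6U^2.
\end{equation}
Here $Q$ and $C$ are given by \eqref{QC}, with $u=v+B$ and $U=Ju$. Note that $\|(Ju_0)^2\|_{L^2}\lesssim\|u_0\|_{H^{-1/2}}^2$.

For $0<\theta\le1$, we equip $X^s$ or $Z^s$ with the norm of index $\sigma$ plus $\theta$ times the norm of index $s$. By Propositions \ref{proplin}, \ref{proppos} and \ref{propneg}, the right-hand sides of \eqref{F1} and \eqref{F2} are polynomial maps whose multilinear parts are bounded independently of $\theta$.

Hence there is $\eta_0>0$ such that the Picard iteration converges whenever $\|u_0\|_{H^\sigma}+\theta\|u_0\|_{H^s}<2\eta_0$. Its limit is a Lipschitz and analytic function of $u_0$. It is the only fixed point in a fixed small ball of $X^\sigma$ or $Z^{-1/2}$, so it does not depend on $s$ or $\theta$. Choosing $\theta$ according to $\|u_0\|_{H^s}$, we get
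\begin{equation}\label{tame}
\|u_0\|_{H^\sigma}<\eta_0\quad\Longrightarrow\quad u\in C_tH^s,\qquad\|u\|_{L^\infty_tH^s}\lesssim\|u_0\|_{H^s}.
\end{equation}
In the case of \eqref{F1} with $m\ge3$, one can take $\eta_0\sim\sigma^{1/2}$, and the constant in \eqref{tame} is independent of $\sigma$.

If $u\in X^\sigma$ with $\sigma>0$, then $\NL(\sum_{|j|\le n}P_ju)\to\NL(u)$ both in $Y^\sigma$ and in the sense of distributions. By the linear uniqueness, such a $u$ solves \eqref{F1} if and only if it is a weak solution of \eqref{KdV2}. This settles existence for $s>0$. The corresponding statement for \eqref{F2} is proved in Subsection \ref{sect53}.

\subsection{Uniqueness}
\begin{lemma}\label{lemid}
Assume Hypothesis \ref{H2}. Let $u$ be a weak solution on $[0,1]$ such that $\eta=\|u\|_{L^\infty_tL^2_x}$ is small enough. Then $(u-\frac e6U^2,\frac e6U^2)$ is the fixed point of \eqref{F2} constructed above.
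\end{lemma}
\begin{proof}
Let $B=\frac e6U^2$ and $v=u-B$. Since $U\in L^\infty_tH^1$, Lemma \ref{lemnf} gives
$$\|v\|_{L^\infty_tL^2_x}\lesssim\eta,\qquad\|Lv\|_{L^\infty_tH^{-1}}\lesssim\eta^2.$$
By \eqref{lin2}, $\|v\|_{X^{-1/2}}\lesssim\eta$.

The map $B'\mapsto\frac e6(J(v+B'))^2$ is a contraction on a small ball of $E$, by \eqref{n1}. It is also a contraction on a small ball of $L^\infty_tL^2_x$, where its fixed point is $B$. The two fixed points coincide, so $B\in E$ and $\|B\|_E\lesssim\eta^2$.

The sums $\sum_{|j|\le n}P_jv$ are bounded in $L^\infty_tL^2_x$, and converge to $v$ in $X^{-1/2}$ and in $L^2_{tx}$. The corresponding terms $Q+C$ thus converge both in $Y^{-1/2}$ and in the sense of distributions. By the linear uniqueness, $(v,B)$ solves \eqref{F2}, and its norm is $O(\eta)$.
\end{proof}

Under Hypothesis \ref{H2}, consider two weak solutions in $L^\infty(0,T_0;L^2)$ with the same datum. Rescale them with $\lambda^3=T_0/n$ and $n$ large. By Lemma \ref{lemid} they coincide on $[0,T_0/n]$, and after $n$ steps they coincide on $[0,T_0]$.

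Without Hypothesis \ref{H2} we have $s>1/2$, and we may assume $s<1$. Let $u$ be a weak solution that is small in $L^\infty_tH^s$. Then $\NL(u)$ is small in $L^\infty_tH^{s-1}$, so $u$ is small in $X^{s-1/2}$ by \eqref{lin2}. Thus $u$ is the fixed point of \eqref{F1} with $\sigma=s-1/2$. The same scaling argument completes the proof of point 1.

\subsection{Existence for $s\le0$}\label{sect53}
Let $\|u_0\|_{H^{-1/2}}<\eta_0$, and let $u[u_0]=v+B$ be given by \eqref{F2}. We must show that this is a weak solution. By \eqref{kato}, the map $u_0\mapsto u[u_0]$ is analytic from this ball of $H^{-1/2}$ into $L^2_{loc}([0,1]\times\R)$. So, for a fixed $\varphi$, the difference $\mathcal R(u_0)$ between the two sides of \eqref{weak} is an analytic function of $u_0$.

Suppose first that $u_0\in H^1$. For small $\tau$, equation \eqref{F1} provides a weak solution with datum $\tau u_0$ that is small in $L^\infty_tH^1$. By Lemma \ref{lemid} it equals $u[\tau u_0]$. The analytic function $\tau\mapsto\mathcal R(\tau u_0)$ therefore vanishes near $0$, and hence on $[0,1]$. By density, $\mathcal R$ vanishes on the whole ball.

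This proves existence for $s\le0$. By \eqref{tame}, $u[u_0]\in C_tL^2$ whenever $u_0\in L^2$, and point 2 follows.

\subsection{Persistence of regularity}
It remains to prove point 3 when $s>0$ and Hypothesis \ref{H2} holds. Let $u_0\in H^s$, and let $u\in C([0,T_0];L^2)$ be the solution, with $T_0=T_0(\|u_0\|_{H^{-1/2}})$. Let $R_0\ge1$ be a bound for its $L^2$-norm. Since we now only use \eqref{F1}, we may extend the coefficients by zero for $t>T$.

Suppose that $u(t_0)\in H^s$, and put $D=3+\|u(t_0)\|_{H^s}$ and $\sigma=s/\log D$. By interpolation, $\|u(t_0)\|_{H^\sigma}\le3R_0$. So \eqref{tame} applies after a scaling with $\lambda^3\sim\sigma R_0^{-2}$. By uniqueness, $u$ is continuous in $H^s$ on $[t_0,t_0+\lambda^3]\cap[0,T_0]$. Undoing the scaling, we find on this interval
$$\|u(t)\|_{H^s}\lesssim D+\lambda^{-s}R_0\le C(R_0)D.$$

After $n$ such steps we have $\log D\lesssim n$, so the $n$-th step has length $\gtrsim1/n$. The constants here depend only on $R_0$ and on a bound for $\|u_0\|_{H^s}$. Since $\sum1/n=\infty$, a bounded number of steps covers $[0,T_0]$. The solution map on $[0,T_0]$ is then a finite composition of Lipschitz analytic maps. \qed

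\section{Proof of Theorem \ref{th3}}\label{sect6}
The statement for \eqref{KdV1} follows from the one for \eqref{KdV2}. Indeed, with $\beta_1=\beta$, formula \eqref{coef} gives $b=0$ and $f=-\epsilon k(\beta-\alpha_x)/(3\alpha)$, and \eqref{change} is an isomorphism of every $H^r$. For \eqref{KdV2} we may assume $T=1$ by scaling. As in \cite{BT}, we use well-posedness at the endpoint to isolate a quadratic effect.

Let $N\to\infty$ along a sequence such that $N^{-2}\int_{-N^2}^{N^2}f^2\gtrsim1$. Fix $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\chi=1$ on $[-4,4]$. Set
$$p=iN+\frac{ic}{3N}+\frac{d-c_x}{3N^2},\qquad z=N^{-1/2}\chi(N^{-2}x+3t)\exp\Bigl(iN^3t+\int_0^xp\Bigr).$$
We can write $z=\exp(iNx)g$, where $g$ is supported in $|x|\lesssim N^2$ and
$$|g|\lesssim N^{-1/2},\qquad|g_x|\lesssim N^{-3/2},\qquad\bigl|\partial_x|g|^2\bigr|\lesssim N^{-3}.$$
Moreover $|g|\gtrsim N^{-1/2}$ for $|x|\le N^2$. It follows that $\|z(0)\|_{H^s}\lesssim N^{s+1/2}$ for $-1\le s\le0$.

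A direct computation gives
$$iN^3+p^3+3pp_x+p_{xx}+cp+d=O(N^{-1}),\qquad p^2+p_x=-N^2+O(1).$$
Hence $|Lz|\lesssim N^{-3/2}$ and $\|Lz\|_{L^\infty_tL^2_x}\lesssim N^{-1/2}$. By \eqref{lin1}, $\|\re z\|_{X^{-1/2}}\lesssim1$.

Let $\eta>0$ be small and fixed, and take $u_0=\eta\re z(0)$. These data tend to $0$ in $H^s$ for every $s<-1/2$. By \eqref{tame} the solution $u=v+B$ belongs to $C([0,1];L^2)$. By \eqref{F2}, \eqref{lin1} and Proposition \ref{propneg},
\begin{equation}\label{approx}
\|(v-\eta\re z,\,B)\|_{-1/2}\lesssim\eta^2+N^{-1/2}.
\end{equation}

The functions $w=N^{-1}f(x)\chi(N^{-2}x)$ and $\Theta=fw-\frac12(ew)_x$ are bounded in every Sobolev space, uniformly in $N$. Testing the equation against $w$ gives
$$\iint u^2\Theta=\int(u(1)-u(0))w+\iint u\bigl(-w_{xxx}-(cw)_x+dw\bigr).$$
Therefore, for every $r\in\R$,
\begin{equation}\label{upper}
\Bigl|\iint u^2\Theta\Bigr|\le C_r\sup_{0\le t\le1}\|u(t)\|_{H^r}.
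\end{equation}
By \eqref{lin1} we have $\|\Theta\|_{X^{1/2}}\lesssim1$. So \eqref{n3} and \eqref{approx} give
$$\iint u^2\Theta=\eta^2\iint(\re z)^2\Theta+O(\eta^3+N^{-1/2}).$$

Now $2(\re z)^2=|g|^2+\re(\exp(2iNx)g^2)$. After one integration by parts, the oscillating term contributes $O(N^{-1})$. For the other term,
$$\iint|g|^2\Theta=\iint|g|^2fw+\frac12\iint ew\,\partial_x|g|^2.$$
The first integral on the right is $\gtrsim N^{-2}\int_{-N^2}^{N^2}f^2\gtrsim1$, and the second is $O(N^{-2})$. For $\eta$ small and $N$ large we conclude that $\iint u^2\Theta\gtrsim\eta^2$. In view of \eqref{upper}, this proves the theorem. \qed

\section{Appendix}
The integrations by parts involving $a$ are justified by inserting a cutoff at scale $R$. Since $|a|\lesssim\cro x$, the resulting errors are bounded by the integral over $|x|\ge R$ of an integrable function, and they vanish as $R\to\infty$.

\subsection{Proof of Lemma \ref{lemdens}}
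For $h\in L^1(\R)$ we have
\begin{equation}\label{fried}
\partial_x\bigl(a\,\omega_\ell*h-\omega_\ell*(ah)\bigr)=a_x\,\omega_\ell*h+\int\omega_\ell'(x-y)(a(x)-a(y))h(y)\,dy.
\end{equation}
The $L^1$-norm of this function is at most $\|a_x\|_{L^\infty}(1+\|x\omega'\|_{L^1})\|h\|_{L^1}$. By convexity, $\omega_\ell*(\vartheta\rho)=\tilde\vartheta\,\omega_\ell*\rho$ with $\tilde\vartheta\in\Gamma$. Convolving \eqref{dens} with $\omega_\ell$ now proves point 1.

For point 2 we may assume that $\Gamma'$ lies to the right of $\Gamma$. Let $H$ be smooth and nondecreasing, equal to $0$ on $]-\infty,-1]$ and to $1$ on $[1,\infty[$. Put $H_n(x)=H(nx)$, and let $h_n$ be the derivative of $H_n$. Then
\begin{align*}
\frac d{dt}\iint H_n(x-y)\rho(x)\rho'(y)\,dx\,dy={}&\iint h_n(x-y)\bigl(\vartheta'(y)-\vartheta(x)\bigr)\rho(x)\rho'(y)\,dx\,dy\\
&+\iint h_n(x-y)\bigl(a(x)-a(y)\bigr)\rho(x)\rho'(y)\,dx\,dy\\
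&+\iint H_n(x-y)\bigl(\mu(x)\rho'(y)+\rho(x)\mu'(y)\bigr)\,dx\,dy.
\end{align*}
We have $\vartheta'(y)-\vartheta(x)\ge\Delta$, $0\le H_n\le1$ and $h_n(x-y)|a(x)-a(y)|\lesssim1$. Integrating in time, we see that $\Delta\iint\rho\,(h_n*\rho')$ is bounded by the right-hand side of \eqref{divcurl}. Fatou's lemma concludes the proof. \qed

\subsection{Proof of Lemma \ref{lemwave}}
Since $z_t+az_x\in L^1_tL^2_x$ and $a$ is Lipschitz in $x$, integration along the flow of $a$ shows that $z\in C_tL^2$. The equation gives
$$\partial_t|z|^2+\partial_x\bigl(a|z|^2-q\bigr)=a_x|z|^2-2\tilde b|z_x|^2+2\re(\bar zG),$$
where
$$q=3|z_x|^2-\partial_x^2|z|^2+\tilde b\,\partial_x|z|^2.$$
Integrating in $x$ gives \eqref{energy}.

Let $\rho=(\M_\ell z)^2$. By the spectral assumption, $z$ and $\ell^{-1}(z_x-i\xi z)$ are convolutions of $z$ with kernels that are $O(\omega_\ell)$. So \eqref{maj} gives $|z|^2\lesssim\rho$ and
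$$\bigl|\omega_\ell*|z_x|^2-\xi^2\rho\bigr|\lesssim\ell(|\xi|+\ell)\rho.$$
We also have $|\omega_\ell'|\lesssim\ell\omega_\ell$ and $|\omega_\ell''|\lesssim\ell^2\omega_\ell$. Since $\ell\ge1$, the last two terms of $q$ contribute $O(\ell^2\rho)$ to $\omega_\ell*q$. Hence $\omega_\ell*q=\vartheta\rho$ with $\vartheta\in\Gamma(\xi,\ell)$, for a suitable $C_0=C_0(\Lambda)$. Convolving the local identity with $\omega_\ell$ and using \eqref{fried}, we obtain \eqref{wave}. \qed

\subsection{Proof of Lemma \ref{lemcom}}
Equation \eqref{eqz} holds with
$$b_xG_1+G_2=\partial_x[P_j,b]u_x-[P_j,a]u_x-P_j(du).$$
We set
$$\nu_j=\sum_{N_k\le N_j}\Bigl(\frac{N_k}{N_j}\Bigr)^{m-1}\|P_ku\|_{L^2}+\sum_{N_k>N_j}\Bigl(\frac{N_j}{N_k}\Bigr)^{m-2}\|P_ku\|_{L^2}.$$
Schur's test gives the stated bound on $\sum N_j^{2s}\nu_j^2$, since $2-m<s<m-1$.

If $|k-j|\ge3$, then $P_jP_k=0$ and $\operatorname{dist}(I_j,I_k)\gtrsim N:=\max(N_j,N_k)$. By \eqref{split}, the contribution of $P_ku$ has $L^2$-norm at most a constant times
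$$(N_jN_kN^{-m}+N_kN^{1-m}+N^{1-m})\|P_ku\|_{L^2}\lesssim N_kN^{1-m}\|P_ku\|_{L^2}.$$
We put all these terms into $G_2$.

Let $h=\sum_{|k-j|\le2}P_ku$, and let $k_j$ be the kernel of $P_j$. For a Lipschitz function $g$ we have $\|[P_j,g]\|_{L^2\to L^2}\lesssim N_j^{-1}\|g_x\|_{L^\infty}$. So $[P_j,b_x]h_x$, $[P_j,a]h_x$ and $P_j(dh)$ are $O(\|h\|_{L^2})$ in $L^2$. For the remaining term, Taylor's formula gives
$$[P_j,b]h_{xx}=-b_x\,(xk_j)*h_{xx}+O\bigl((x^2|k_j|)*|h_{xx}|\bigr).$$
We take $G_1=-(xk_j)*h_{xx}$. The remainder is $O(\|h\|_{L^2})$ in $L^2$ and goes into $G_2$.

Finally, \eqref{sqrtb} is trivial if $|\xi_j|\le1/\kappa$. Otherwise $N_jz$ and $N_j^{-1}z_{xx}$ are convolutions of $z_x$ with kernels that are $O(N_j\cro{N_jx}^{-10})$. Commuting these convolutions with the Lipschitz function $\sqrt b$ costs $O(N_j^{-1}\|z_x\|_{L^2})=O(\|z\|_{L^2})$. \qed

\end{document}
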